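# Optimal rank tests for independence under total positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tests for independence based on the empirical copula are distribution-free, and weighting the tails can improve their power. This raises two questions: which weight is best, and how close can a rank test come to the Neyman–Pearson test that knows both the margins and the alternative? We study them for totally positive copulas, with no smoothness assumption. Against a $d$-variate copula at Hellinger distance $h$ from independence, the Neyman–Pearson test needs about $h^{-2}$ observations. We prove that not knowing the margins costs only a constant factor, and that not knowing the copula costs a factor of exact order $\{\ln(1/h)\}^{d/2}$. A single rank test attains this bound against all such alternatives. In dimension two, so does the Cramér–von Mises statistic of the empirical beta copula with weight $\{u(1-u)v(1-v)+1/n\}^{-2}$, whereas every smaller exponent loses a power of $n$. The results are applied to the detection of latent dependence between two sequences of tests.

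## 1. Introduction

A random vector with continuous margins has independent components if and only if its copula is the product copula. Tests for independence can therefore be based on ranks, and their level is then free of the margins. The classical examples are the Cramér–von Mises statistics of Hoeffding [16], Blum et al. [9] and Deheuvels [12]. Weighted versions, designed to react to dependence in the tails, were studied by de Wet [13] and Medovikov [21].

Berghaus and Segers [6] proved weighted weak convergence of the empirical beta copula process of [23] on the whole unit cube. This gave them the null limit of a Cramér–von Mises statistic whose weight is unbounded at the boundary, for every exponent $\gamma<2$. In their experiments, the power kept growing up to the largest exponent tried. Null limit theory cannot tell where this improvement ends, nor how much power any weight leaves unused.

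The natural benchmark is the Neyman–Pearson test of a statistician who knows the margins and the alternative. It needs about $h^{-2}$ observations, where $h$ is the Hellinger distance to independence. Existing theory covers three situations.

- Along a fixed regular direction of departure, rank tests designed for that direction are efficient [15], and the local power of Cramér–von Mises tests is known [14].
- Over smoothness classes, minimax rates are known [3, 7, 19]. They are polynomially slower than the parametric rate.
- In particular sparse mixture models, detection boundaries are known on the scale of powers of $n$. Rank tests attain the benchmark in the model of Zhao et al. [28], and in part of the model of Arias-Castro et al. [4].

In this paper we treat all totally positive alternatives at once. Total positivity is the strongest of the notions of positive dependence in Lehmann [20]. The class is nonparametric, contains many of the usual copula families, and allows densities that are unbounded, discontinuous or absent. Our main result has three parts. Against each copula in the class, some rank test matches the benchmark up to a constant. One rank test detects every copula in the class with $nh^2\ge K(\ln n)^{d/2}$. No test can improve on this order, even if the margins are known.

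We give two applications. The first settles the choice of weight in dimension two. A Cramér–von Mises statistic of the empirical beta copula at the critical exponent $\gamma=2$ attains the optimal rate, while the statistics with $\gamma<2$, including those in [6], are polynomially suboptimal. The second is a finite-sample detection criterion for the latent model of [28].

The key step is an inequality showing that a totally positive copula keeps a fixed fraction of its Hellinger distance to independence on a table with logarithmically many rows. We derive it from the four functions theorem [2]. Other ingredients are borrowed. Geometric binning goes back to Birgé [8] for monotone densities and was used for testing in [5]. The corrected chi-square statistic is that of [1, 27], and its Hellinger guarantees for discrete distributions were studied in [11]. The lower bound uses Ingster's second moment method [17]. Logarithmic testing radii for monotone cones in Gaussian sequence models appear in [26].

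Section 2 contains the main result. Sections 3 and 4 contain the applications. The theorems are proved in Section 5, using lemmas collected in Section 6.

## 2. Notation and main result

Let $\boldsymbol X_1,\dots,\boldsymbol X_n$ be independent random vectors in $\mathbb R^d$, $d\ge2$, with a common distribution that has continuous margins $F_1,\dots,F_d$ and copula $C$. Put $U_{i,j}=F_j(X_{i,j})$, and let $R_{i,j}$ be the rank of $X_{i,j}$ among $X_{1,j},\dots,X_{n,j}$. We identify a copula with its probability measure and write $Cf=\int f\,dC$. The null hypothesis is $C=\Pi$, the product copula.

A *rank test* is a test that depends on the ranks only, so its power depends on $C$ only. The level $\alpha$ test *based on* a rank statistic rejects when the statistic exceeds the smallest $(1-\alpha)$-quantile of its exact null distribution.

Let $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$ and $h=h(C)=H(C,\Pi)$. Total variation is bounded by $H$, and $H^2$ is subadditive over products. Hence every level $\alpha$ test based on $\boldsymbol U_1,\dots,\boldsymbol U_n$ satisfies
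$$
\text{power against } C\ \le\ \alpha+\sqrt n\,h(C).\tag{1}
$$

A *grid* is a product of $d$ partitions of $[0,1]$ into finitely many intervals of positive length. Its cells are labelled by integer vectors $\boldsymbol a$ in the natural order.

**Condition 1.** Possibly after replacing some of the coordinates $U_j$ by $1-U_j$, the probabilities $q_{\boldsymbol a}$ that $C$ gives to the cells of any grid satisfy
$$
q_{\boldsymbol a}\,q_{\boldsymbol a'}\le q_{\boldsymbol a\wedge\boldsymbol a'}\,q_{\boldsymbol a\vee\boldsymbol a'}\qquad\text{for all }\boldsymbol a,\boldsymbol a'.
$$

Let $\mathcal T_d$ be the class of such copulas. The condition holds if the distribution has a density $f$ that is multivariate totally positive of order two (MTP$_2$), that is, $f(\boldsymbol x)f(\boldsymbol y)\le f(\boldsymbol x\wedge\boldsymbol y)f(\boldsymbol x\vee\boldsymbol y)$; see [18]. It is preserved by weak limits. The class contains all bivariate Gaussian copulas, the Gaussian copulas whose precision matrix has nonpositive off-diagonal entries [18], and all Archimedean copulas with a completely monotone generator [22].

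We now define the test. Given integers $N$ and $1\le b\le(N+1)/3$, let $J$ be the largest integer with $2^Jb\le(N+1)/3$, and consider the ranks
$$
b,\ 2b,\ \dots,\ 2^Jb,\quad N+1-2^Jb,\ \dots,\ N+1-2b,\ N+1-b.\tag{2}
$$
Divided by $N+1$, they cut $[0,1]$ into $L=2J+3$ intervals, which shrink geometrically towards both ends. The $d$-fold product of this partition is the *nominal grid*, and $p_{\boldsymbol a}$ denotes its cell volumes. For each $j$, the order statistics of $X_{1,j},\dots,X_{N,j}$ with the ranks (2) cut the $j$-th axis into $L$ intervals. Their product is the *pilot grid*, whose cells carry the same labels.

For $n\ge30$, take $N=\lfloor n/2\rfloor$ and $b=\lceil\ln n\rceil$. Let $N_{\boldsymbol a}$ count the points among $\boldsymbol X_{N+1},\dots,\boldsymbol X_{2N}$ in cell $\boldsymbol a$ of the pilot grid, and define the rank statistic
$$
W_n=\frac1{N-1}\sum_{\boldsymbol a}\frac{N_{\boldsymbol a}(N_{\boldsymbol a}-1)}{p_{\boldsymbol a}}-N.\tag{3}
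$$

**Theorem 2.** *Let $d\ge2$ and $0<\alpha\le1/4$. There are constants $K,\kappa>0$, depending only on $d$ and $\alpha$, with the following properties.*

*(i) For every $C\in\mathcal T_d$ and every $n$ with $nh^2(C)\ge K$, there is a level $\alpha$ rank test, depending on $C$, whose power against $C$ is at least $1-\alpha$.*

*(ii) For $n\ge30$, the level $\alpha$ test based on $W_n$ has power at least $1-\alpha$ against every $C\in\mathcal T_d$ with*
$$
nh^2(C)\ge K(\ln n)^{d/2}.
$$

*(iii) For all sufficiently large $n$, every level $\alpha$ test based on $\boldsymbol U_1,\dots,\boldsymbol U_n$ has power at most $2\alpha$ against some $C\in\mathcal T_d$ with*
$$
nh^2(C)\ge\kappa(\ln n)^{d/2}.
$$

By (1) and (i), the ranks alone cost a constant factor in sample size, uniformly over $\mathcal T_d$. By (ii) and (iii), the minimax sample size at distance $h\to0$ is of order $h^{-2}\{\ln(1/h)\}^{d/2}$, whether or not the margins are known.

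**Remark 3.** Total positivity cannot be replaced by positive regression dependence, the next weaker notion in [20]. Let $r_1,r_2,\dots$ be the Rademacher functions and consider the copula densities $1+r_1(u)r_k(v)$. In each of them the second variable is stochastically increasing in the first, and $h^2=2-\sqrt2$. The uniform mixture of the sample distributions over $k\le M$ has chi-square divergence $(2^n-1)/M$ from the null distribution. Letting $M\to\infty$ shows that, for every $n$, no test has power uniformly above its level.

**Remark 4.** The theorem concerns independent observations and fixed $d$, and we do not optimize the constants. The logarithmic factor is a worst-case price. Rejecting when either $W_n$ or a classical Cramér–von Mises statistic is significant at level $\alpha/2$ retains (ii), as well as the root-$n$ local power of the classical test.

## 3. Application: weighted Cramér–von Mises tests for independence

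Let $d=2$. The empirical beta copula is
$$
C_n^\beta(u,v)=\frac1n\sum_{i=1}^nF_{n,R_{i,1}}(u)\,F_{n,R_{i,2}}(v),
$$
where $F_{n,r}$ is the distribution function of the beta distribution with parameters $r$ and $n+1-r$. It is a copula. If $\hat C_n$ is the empirical copula, then
$$
C_n^\beta(u,v)=\mathrm E^*\hat C_n(\xi_1/n,\xi_2/n),\tag{4}
$$
where $\mathrm E^*$ averages over independent $\xi_1\sim\mathrm{Bin}(n,u)$ and $\xi_2\sim\mathrm{Bin}(n,v)$; see [6, 23]. Put
$$
\sigma^2(u,v)=u(1-u)v(1-v),\qquad g(u,v)=\min(u,1-u,v,1-v),
$$
and
$$
T_{n,\gamma}=n\int_{[0,1]^2}\frac{(C_n^\beta-\Pi)^2}{(\sigma^2+1/n)^\gamma},\qquad
T'_{n,\gamma}=n\int_{[0,1]^2}\frac{(C_n^\beta-\Pi)^2}{g^\gamma}.
$$
The statistic $T'_{n,\gamma}$, $0\le\gamma<2$, is the one of Berghaus and Segers [6]. In $T_{n,\gamma}$, the value $\gamma=1$ gives a weight of Anderson–Darling type. The value $\gamma=2$ is critical: $\int\sigma^{2-2\gamma}$ diverges there, and the null mean grows like $(\ln n)^2$.

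**Theorem 5.** *For $0<\alpha\le1/4$ there is a constant $K$ such that, for all $n\ge3$, the level $\alpha$ test based on $T_{n,2}$ has power at least $1-\alpha$ against every $C\in\mathcal T_2$ with $nh^2(C)\ge K\ln n$.*

By Theorem 2(iii), this order is optimal among all tests. The statistic needs neither sample splitting nor a tuning parameter. The proof shows that its critical value is $O\{(\ln n)^2\}$. Since $T_{n,2}\ge T_{n,0}/2$, the test is also consistent against every fixed copula other than $\Pi$.

No smaller exponent has the property in Theorem 5.

**Proposition 6.** *Let $0\le\gamma<2$ and $0<\delta<\min(1/2,1-\gamma/2)$. There are copulas $C_n\in\mathcal T_2$, with $nh^2(C_n)\ge n^\delta/6$ for large $n$, against which the powers of the level $\alpha$ tests based on $T_{n,\gamma}$ and on $T'_{n,\gamma}$ tend to $\alpha$.*

*Proof.* Let $\varepsilon=n^{\delta-1}$ and $B=[0,\sqrt\varepsilon]^2$. Draw a uniform sample on the unit square. Replace each point, independently with probability $\varepsilon$, by a uniform point in $B$. The resulting density $1-\varepsilon+\mathbb 1_B$ is MTP$_2$; let $C_n$ be its copula. It gives $B$ the probability $\varepsilon(2-\varepsilon)$, while the product of its margins gives $\varepsilon\{1+o(1)\}$. Since $(\sqrt2-1)^2>1/6$, we have $h^2(C_n)\ge\varepsilon/6$ for large $n$.

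Let $k=O_{\mathbb P}(n^\delta)$ be the number of replaced points. One replacement changes each set $\{i:R_{i,j}\le r\}$ by at most one swap, so it changes $\hat C_n$ by at most $2/n$. By (4), the empirical beta copulas of the two samples differ by at most $2k/n$. Being copulas, they also differ by at most $g$. As $g\ge\sigma^2$ and $\gamma<2$, for either weight, $n$ times their squared weighted distance is at most a constant times
$$
\frac{k^2}n\int(\sigma^2+1/n)^{-\gamma}=O_{\mathbb P}\big\{n^{2\delta-1+(\gamma-1)_+}(\ln n)^2\big\}=o_{\mathbb P}(1).
$$
So the square root of each statistic changes by $o_{\mathbb P}(1)$. Under independence, each statistic converges in distribution to the squared norm of a nonzero Gaussian element of a Hilbert space, by [6, Section 3] and Lemma 16. These limit laws are continuous, and the claim follows. ∎

## 4. Application: latent dependence between two sequences of tests

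Suppose that $n$ features are tested in each of two studies. For a given feature, unobserved indicators $I_1,I_2\in\{0,1\}$ record whether it is non-null in each study. Given the indicators, the two test statistics are independent, and the $j$-th has density $f_j^{I_j}$. Features are independent and identically distributed. The question is whether $\theta=\mathrm{Cov}(I_1,I_2)$ vanishes.

Zhao et al. [28] found the detection boundary when the proportions of signals and the likelihood ratios are calibrated by powers of $n$. If the likelihood ratios $f_j^1/f_j^0$ are nondecreasing, no calibration is needed, and the boundary can be located up to a logarithmic factor. Let $f_j$ be the marginal density of the $j$-th statistic, and put
$$
z(x_1,x_2)=\theta\prod_{j=1}^2\frac{f_j^1(x_j)-f_j^0(x_j)}{f_j(x_j)},\qquad
\omega=\iint\min(|z|,z^2)\,f_1f_2 .
$$

**Corollary 7.** *Suppose that both likelihood ratios are nondecreasing. No level $\alpha$ test has power above $\alpha+\sqrt{n\omega}$, even if it knows the densities and the proportions of signals. The test based on $T_{n,2}$ has power at least $1-\alpha$ if $n\omega\ge6K\ln n$, with $K$ as in Theorem 5.*

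*Proof.* The joint density is $f_1f_2(1+z)$, and the two factors in $z$ are nondecreasing. So every $2\times2$ minor of $1+z$ has the sign of $\theta$, and the copula belongs to $\mathcal T_2$. For $z\ge-1$,
$$
\min(|z|,z^2)/6\le(\sqrt{1+z}-1)^2\le\min(|z|,z^2).
$$
Hence $\omega/6\le h^2\le\omega$. Apply (1) and Theorem 5. ∎

Theorem 2 applies in the same way to $d$ studies with MTP$_2$ latent effects and monotone likelihood ratios, because such mixtures are MTP$_2$ [18]. The $t$ copula with zero correlation, used in the experiments of [6], is not in $\mathcal T_2$. The absolute values of the components of a centered $t$ vector with this copula do form a mixture of this kind. Our guarantees therefore cover that example when the centers of symmetry are known, but not otherwise.

## 5. Proofs of Theorems 2 and 5

Ranks are invariant under the marginal transformations, so we take $\boldsymbol X_i=\boldsymbol U_i$. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on $d$ and $\alpha$. As $h^2\le2$, we may assume that $n$ is large: the hypotheses of the upper bounds are void for small $n$ once $K$ is large. We write $\tau=b/(N+1)$.

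### 5.1. Proof of Theorem 2(ii)

Let $\hat p_{\boldsymbol a}$ and $q_{\boldsymbol a}$ be the probabilities of the pilot cells under $\Pi$ and $C$. Given the first $N$ observations, $(N_{\boldsymbol a})$ is multinomial with probabilities $q$. Note that $L\lesssim\ln n$, and that $L\le L^{d/2}$.

Let $\Omega$ be the event of Lemma 10 with $\varepsilon=1/(4d)$. For large $n$ it has probability at least $1-\alpha/3$. On $\Omega$, each pilot interval has length within a factor $1\pm1/d$ of its nominal length. Therefore $\hat p\le3p$, adjacent pilot intervals have length ratio at most $24$, and the end intervals have length at most $2\tau$. Let $\chi_1,\dots,\chi_d$ be as in Lemma 10.

Under independence, $q=\hat p$. By Lemma 11, on $\Omega$ the statistic $W_n$ has conditional mean
$$
\mu_0=N\Big\{\prod_j(1+\chi_j)-1\Big\}
$$
and conditional variance at most $16\mu_0+36L^d$. The $\chi_j$ are independent, so $\mathrm E\mu_0\le N\{(1+L/N)^d-1\}\lesssim L$. By the inequalities of Markov and Chebyshev, the critical value is $\lesssim L^{d/2}$.

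Now let $C\in\mathcal T_d$. Outside an event of probability $2\alpha/3$, the event $\Omega$ occurs and $\sum_j\chi_j\lesssim L/N$. Lemma 9, applied to the pilot grid, then gives $H^2(q,\hat p)\ge240^{-d}h^2-2\tau$. Moreover, $H^2(\hat p,p)\le\sum_j\chi_j$. The conditional mean $\mu$ in Lemma 11 thus satisfies
$$
\mu\ge NH^2(q,p)\ge\tfrac12NH^2(q,\hat p)-NH^2(\hat p,p)\ge nh^2/K_1-K_1\ln n,
$$
with $K_1\lesssim1$. Outside a further event of probability $\alpha/3$,
$$
W_n\ge\mu-\{3(16\mu+36L^d)/\alpha\}^{1/2}\ge\mu/2-K_2L^{d/2},
$$
with $K_2\lesssim1$. This exceeds the critical value if $nh^2\ge K(\ln n)^{d/2}$ and $K$ is large enough. ∎

### 5.2. Proof of Theorem 2(i)

Put $K_0=80^d$, $N=\lfloor n/(d+2)\rfloor$ and $b=\lfloor(N+1)h^2/(2K_0)\rfloor$. For large $K$ we have $1\le b\le(N+1)/3$ and $b\asymp nh^2$. This time, let $q_{\boldsymbol a}$ be the probabilities of the *nominal* cells under $C$. Since $\tau\le h^2/(2K_0)$, Lemmas 9 and 10 give $H^2(q,p)\ge h^2/(2K_0)$.

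We use the bounded scores $\psi_{\boldsymbol a}=(q_{\boldsymbol a}-p_{\boldsymbol a})/(q_{\boldsymbol a}+p_{\boldsymbol a})$, as in [24]. Let $\psi$ and $\hat\psi$ be the step functions with these values on the nominal grid and on the pilot grid. Then
$$
\Lambda:=(C-\Pi)\psi=\sum_{\boldsymbol a}\frac{(q_{\boldsymbol a}-p_{\boldsymbol a})^2}{q_{\boldsymbol a}+p_{\boldsymbol a}}
$$
lies between $H^2(q,p)$ and $2H^2(q,p)$, so $\Lambda\asymp h^2$.

From the observations numbered $2N+1,\dots,(d+2)N$, form $N$ vectors, each taking its $d$ coordinates from $d$ different observations and each observation being used once. These vectors are independent with law $\Pi$ under both hypotheses. Let $V$ be the average of $\hat\psi$ over $\boldsymbol U_{N+1},\dots,\boldsymbol U_{2N}$ minus its average over the new vectors. This is a rank statistic. Reject if $V>\Lambda/4$.

Let $\Psi$ be the step function on the nominal grid with values $\max\{|\psi_{\boldsymbol a'}|:|\boldsymbol a'-\boldsymbol a|_\infty\le1\}$. The volumes of neighbouring cells differ by a factor of at most $8^d$, so
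$$
\Pi\Psi^2\le24^d\,\Pi\psi^2\le24^d\Lambda.
$$
Since $\Psi\le1$ and $q_{\boldsymbol a}\le2(\sqrt{q_{\boldsymbol a}}-\sqrt{p_{\boldsymbol a}})^2+2p_{\boldsymbol a}$, we obtain $(C+\Pi)\Psi^2\lesssim h^2$.

On the event $\Omega_\varepsilon$ of Lemma 10, the nominal and pilot labels of a point differ by at most one in each coordinate, so $|\hat\psi|\le\Psi$. The two labels agree unless some coordinate lies between a nominal cut and the corresponding pilot cut. On each axis, these exceptional intervals cover at most a fraction $4\varepsilon$ of each nominal interval.

Let $\mathcal P$ be the common refinement of the two grids. By (9), the cells $B$ of $\mathcal P$ with an exceptional side satisfy
$$
\sum\{\sqrt{C(B)}-\sqrt{\Pi(B)}\}^2\lesssim\varepsilon h^2.
$$
The Cauchy–Schwarz inequality over these cells gives
$$
|(C-\Pi)(\hat\psi-\psi)|\lesssim(\varepsilon h^2)^{1/2}\{(C+\Pi)\Psi^2\}^{1/2}\lesssim\sqrt\varepsilon\,h^2.
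$$
Fix $\varepsilon$, depending only on $d$, so small that the left side is at most $\Lambda/2$.

On $\Omega_\varepsilon$, the conditional mean of $V$ given the pilot sample is then $0$ under $\Pi$ and at least $\Lambda/2$ under $C$. Its conditional variance is $\lesssim h^2/N$ in both cases. Also $\mathbb P(\Omega_\varepsilon^c)\lesssim1/b$. By Chebyshev's inequality, both error probabilities are $\lesssim1/(nh^2)$. ∎

### 5.3. Proof of Theorem 2(iii)

*The alternatives.* Let $M=\lfloor(\log_2n)/(8d)\rfloor$, $\mathcal K=\{M+1,\dots,2M\}^d$ and $D=M^d$. For $\boldsymbol k\in\mathcal K$ and $A\subset\mathcal K$, put
$$
B_{\boldsymbol k}=\prod_j[0,2^{-k_j}],\qquad
\varphi_{\boldsymbol k}=\{n\Pi(B_{\boldsymbol k})\}^{-1/2}\mathbb 1_{B_{\boldsymbol k}},\qquad
\varphi_A=\sum_{\boldsymbol k\in A}\varphi_{\boldsymbol k}.
$$
Norms and inner products refer to $\Pi$, and all $o$-terms are uniform in $A$. We have
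$$
n\langle\varphi_{\boldsymbol k},\varphi_{\boldsymbol k'}\rangle=2^{-|\boldsymbol k-\boldsymbol k'|_1/2},\qquad
\|\varphi_A\|_\infty\le Dn^{-3/8},\qquad |A|\le n\|\varphi_A\|_2^2\le D^2.\tag{5}
$$
Furthermore,
$$
n\|\mathrm E(\varphi_{\boldsymbol k}\mid U_j)\|_2^2=2^{k_j}\Pi(B_{\boldsymbol k})\le2^{-M}.
$$
Hence the additive function $\bar\varphi_A=\sum_j\mathrm E(\varphi_A\mid U_j)-(d-1)\Pi\varphi_A$ has $L^2$ norm $o(n^{-1/2})$, and $\Pi\varphi_A=o(n^{-1/2})$. It follows that the three probability densities
$$
\tilde c_A=1+\varphi_A-\bar\varphi_A,\qquad f_A=\frac{e^{\varphi_A}}{\Pi e^{\varphi_A}},\qquad g_A=\frac{1+\varphi_A}{1+\Pi\varphi_A}
$$
tend to $1$ uniformly and lie within $o(n^{-1/2})$ of $1+\varphi_A$ in $L^2$. The first one has uniform margins.

Let $c_A$ minimize the Kullback–Leibler divergence $\mathrm{KL}(\cdot\,\|f_A)$ among the copula densities that are constant on the cells of the grid generated by the boxes. This is an $I$-projection [10]. The feasible set contains a positive density, so the minimizer is positive. By Lagrange's condition, $\ln(c_A/f_A)$ is a sum of functions of one coordinate each. The indicators $\mathbb 1_{B_{\boldsymbol k}}$ are supermodular, so $c_A$ is MTP$_2$. Its copula $C_A$ therefore belongs to $\mathcal T_d$. Moreover,
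$$
H^2(c_A,f_A)\le\mathrm{KL}(c_A\|f_A)\le\mathrm{KL}(\tilde c_A\|f_A)\le\int\frac{(\tilde c_A-f_A)^2}{f_A}=o(1/n).
$$
Thus $H(c_A,g_A)=o(n^{-1/2})$, which has two consequences.

- Samples of size $n$ from $c_A$ and from $g_A$ are at total variation distance $o(1)$.
- We have $h(C_A)\ge\|\varphi_A\|_2/3-o(n^{-1/2})$. By (5), $nh^2(C_A)\ge|A|/10$ for large $n$.

*The mixture.* Put each $\boldsymbol k$ in $A$ independently with probability $\varepsilon=\kappa_0/\sqrt D$, and let $A'$ be an independent copy of $A$. Since $\int g_Ag_{A'}\le1+\langle\varphi_A,\varphi_{A'}\rangle$, the second moment under $\Pi$ of the mixture density $\mathrm E\,g_A^{\otimes n}$ is at most
$$
\mathrm E\exp\Big(\sum_{\boldsymbol k\in A}z_{\boldsymbol k}\Big),\qquad z_{\boldsymbol k}=\sum_{\boldsymbol k'\in A'}2^{-|\boldsymbol k-\boldsymbol k'|_1/2}.
$$
With $G=6^d$, we have $z_{\boldsymbol k}\le G$ and $\sum_{\boldsymbol k\in\mathcal K}z_{\boldsymbol k}\le G|A'|$. Integrate first over $A$, using $e^z-1\le e^Gz$ on $[0,G]$, and then over $A'$. This bounds the second moment by
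$$
\mathrm E\exp(\varepsilon Ge^G|A'|)\le\exp\big[D\varepsilon\{\exp(\varepsilon Ge^G)-1\}\big]\longrightarrow\exp(Ge^G\kappa_0^2).
$$
Choose $\kappa_0$ so that the limit is less than $1+\alpha^2$. The average power against $C_A$ of any level $\alpha$ test is then at most $3\alpha/2+o(1)$. With probability tending to one, $|A|\ge\kappa_0\sqrt D/2$. For large $n$, some such $A$ has power at most $2\alpha$. Since $\sqrt D\asymp(\ln n)^{d/2}$, the proof is complete. ∎

### 5.4. Proof of Theorem 5

Write $(U_i,V_i)$ for the observations, $w=(u,v)$ for a point of the square, and $\ell=\ln n$. Define the following functions of $w$:
$$
\Delta=C-\Pi,\quad s=n|\Delta|,\quad\lambda=n\sigma^2,\quad\eta=\frac1{1+ng},\quad\zeta=\sqrt{1+\lambda}+s .
$$
With $e_u(x)=\mathbb 1\{x\le u\}-u$ and $f_w(x,y)=e_u(x)e_v(y)$, put
$$
Y=n(C_n^\beta-\Pi),\qquad Z(w)=\sum_{i=1}^nf_w(U_i,V_i).
$$
Then $\mathrm EZ=n\Delta$.

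The measure $d\nu=du\,dv/\sigma^2$ is Lebesgue measure in the logistic coordinates $x=\ln\{u/(1-u)\}$ and $y=\ln\{v/(1-v)\}$. Let $dm=\lambda(1+\lambda)^{-2}d\nu$. Then $T_{n,2}=\int Y^2dm$. Put
$$
S=\int s^2\,dm,\qquad a_n=\int\lambda\,dm .
$$
For each fixed $c>0$,
$$
\int(1+\sqrt\lambda)\,dm\lesssim\ell,\qquad a_n\asymp\ell^2,\qquad\int\eta^c(1+\lambda)\,dm\lesssim1.\tag{6}
$$
The first two relations follow from $\lambda\asymp ne^{-|x|-|y|}$. For the third, restrict by symmetry to $u\le v\le1/2$ and substitute $t=nu$. The integral is then at most a constant times $\int_0^\infty(1+t)^{-c}\ln(1+t)\,dt/t$, which is finite.

By Lemma 13 and (6),
$$
\mathrm E\Big|T_{n,2}-\int Z^2dm\Big|\lesssim\int\eta^{1/8}\zeta^2\,dm\lesssim1+\int\eta^{1/8}s^2\,dm .
$$
Since $s\le ng\le1/\eta$, Hölder's inequality bounds the last integral by
$$
\int\eta^{1/16}s^{31/16}dm\le S^{31/32}\Big(\int\eta^2dm\Big)^{1/32}\lesssim S^{31/32}.
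$$
Together with Lemma 14, this gives, uniformly in $C\in\mathcal T_2$,
$$
\mathrm E\,|T_{n,2}-a_n-S|\lesssim\ell+S^{31/32}\ell^{1/32}.\tag{7}
$$
For $C=\Pi$ we have $S=0$, so the critical value is at most $a_n+K_1\ell$ with $K_1\lesssim1$. For general $C\in\mathcal T_2$, Markov's inequality and (7) show that $T_{n,2}>a_n+S/2>a_n+K_1\ell$ with probability at least $1-\alpha$, once $S/\ell$ is large enough. By Lemma 15, this is the case if $nh^2/\ell$ is large enough. ∎

## 6. Auxiliary results

### 6.1. Hellinger distances under total positivity

Fix $C\in\mathcal T_d$, a coordinate $j$, and a grid for the other coordinates. For an interval $I$, let $P_I$ be the conditional distribution of the cell of the other coordinates given $U_j\in I$. Let $\rho(P,Q)=1-H^2(P,Q)/2$ be the Hellinger affinity.

**Lemma 8.** *If $I_1,I_2,I_3$ are disjoint intervals, ordered from left to right, then*
$$
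\rho(P_{I_1},P_{I_3})\le\rho(P_{I_1},P_{I_2})\,\rho(P_{I_2},P_{I_3}).
$$
*In particular, $H(P_{I_1},P_{I_2})\le H(P_{I_1},P_{I_3})$.*

*Proof.* The inequality is invariant under reflections, so assume that Condition 1 holds without any. Let $p_k$ be the probability function of $P_{I_k}$. For all cells $x,y$,
$$
p_1(x)p_2(y)\le p_1(x\wedge y)\,p_2(x\vee y),\qquad p_3(x)p_2(y)\le p_2(x\wedge y)\,p_3(x\vee y).
$$
Multiplying and taking square roots gives
$$
\sqrt{p_1p_3}(x)\;p_2(y)\le\sqrt{p_1p_2}(x\wedge y)\;\sqrt{p_2p_3}(x\vee y).\tag{8}
$$
The four functions theorem [2] states that if nonnegative functions on a finite distributive lattice satisfy $f_1(x)f_2(y)\le f_3(x\wedge y)f_4(x\vee y)$ for all $x,y$, then $\sum f_1\sum f_2\le\sum f_3\sum f_4$. Apply it to (8). ∎

For a grid $\mathcal P$, let $H_{\mathcal P}$ be the Hellinger distance between the cell probabilities of $C$ and of $\Pi$. It increases under refinement, and $h=\sup_{\mathcal P}H_{\mathcal P}$ by martingale convergence.

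**Lemma 9.** *Let $C\in\mathcal T_d$. Let $\mathcal G$ be a grid such that, on each axis, adjacent intervals have length ratio at most $r$ and the two end intervals have length at most $\tau$.*

*Let $\mathcal P$ refine $\mathcal G$, and let $\mathcal P^j$ be $\mathcal P$ with its $j$-th partition replaced by that of $\mathcal G$. Let $\mathcal J$ be a collection of intervals of the $j$-th partition of $\mathcal P$ that covers at most a fraction $\theta$ of each interval of the $j$-th partition of $\mathcal G$. Then*
$$
\sum_{B\in\mathcal P:\ j\text{-th side in }\mathcal J}\big\{\sqrt{C(B)}-\sqrt{\Pi(B)}\big\}^2\le\theta\,(10r\,H^2_{\mathcal P^j}+4\tau).\tag{9}
$$
*Consequently,*
$$
h^2\le(10r)^d\,(H_{\mathcal G}^2+\tau).
$$

*Proof.* Define $P_I$ with respect to the other partitions of $\mathcal P$, and let $h_I$ be its Hellinger distance to the corresponding product distribution. As the $j$-th margin is uniform, the left side of (9) is $\sum_{I'\in\mathcal J}|I'|h_{I'}^2$. Likewise, $H^2_{\mathcal P^j}=\sum_I|I|h_I^2$, the sum running over the intervals of $\mathcal G$ on the $j$-th axis.

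Suppose that $I'\subset I$, where $I$ has a left neighbour $I^-$ and a right neighbour $I^+$. By Lemma 8,
$$
h_{I'}\le H(P_{I'},P_{I^-})+h_{I^-}\le H(P_{I^+},P_{I^-})+h_{I^-}\le2h_{I^-}+h_{I^+}.
$$
So $h_{I'}^2\le5(h_{I^-}^2+h_{I^+}^2)$. Since $|I|\le r|I^\pm|$, the interior intervals contribute at most $10r\theta H^2_{\mathcal P^j}$. The two end intervals contribute at most $4\theta\tau$, because $h_{I'}^2\le2$. This proves (9).

Apply (9) with $\theta=1$ for $j=1,\dots,d$ in turn. The result is
$$
H_{\mathcal P}^2\le(10r)^dH_{\mathcal G}^2+4\tau\sum_{i<d}(10r)^i\le(10r)^d(H_{\mathcal G}^2+\tau).
$$
Take the supremum over $\mathcal P$. ∎

### 6.2. The pilot grid and the chi-square statistic

Let $I_l$ be the nominal intervals and $\hat I_{j,l}$ the pilot intervals on the $j$-th axis. Put
$$
\chi_j=\sum_l\frac{(|\hat I_{j,l}|-|I_l|)^2}{|I_l|}.
$$

**Lemma 10.** *Adjacent nominal intervals have length ratio at most $8$, and the end intervals have length $\tau=b/(N+1)$. For any copula, $\mathrm E\chi_j\le L/N$.*

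*For $0<\varepsilon\le1/8$, there is an event $\Omega_\varepsilon$, determined by the pilot sample and of probability at least $1-4d/(\varepsilon^2b)$, on which every pilot cut differs from the corresponding nominal cut by at most $2\varepsilon$ times the length of either adjacent nominal interval.*

*Proof.* The central interval has length between $1/3$ and $2/3$, and its neighbours have length between $1/12$ and $1/3$. All other ratios are at most $2$.

The length $|\hat I_{j,l}|$ has a beta distribution with mean $|I_l|$ and variance at most $|I_l|/N$. This gives the bound on $\mathrm E\chi_j$.

Let $t$ be a nominal cut and $\tilde t=\min(t,1-t)$. Then $\tilde t$ is at most twice the length of either adjacent interval. The corresponding pilot cut has mean $t$ and variance at most $\tilde t/(N+1)$. By Chebyshev's inequality, it deviates from $t$ by more than $\varepsilon\tilde t$ with probability at most $1/\{\varepsilon^2(N+1)\tilde t\}$. On each axis, $(N+1)\tilde t$ runs twice through $b,2b,\dots,2^Jb$. Summing gives the claim. ∎

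**Lemma 11.** *Let $(N_a)$ be multinomial with $N\ge2$ trials and probabilities $q$ on $D$ cells. Let $p$ be a positive probability vector, and define $W$ as in (3). There is a random variable $\tilde W\le W$ such that*
$$
\mu:=\mathrm E\tilde W\ge NH^2(q,p),\qquad\mathrm{Var}\,\tilde W\le16\mu+36D.
$$
*If $q\le3p$, then $\tilde W=W$ and $\mu=N(\sum q_a^2/p_a-1)$.*

*Proof.* Define $\tilde W$ by replacing $p_a$ in (3) by $\tilde p_a=\max(p_a,q_a/3)$. Put $r_a=q_a/\tilde p_a\le3$. Then
$$
\frac\mu N=\sum_a(q_ar_a-2q_a+p_a)=\sum_{q_a\le3p_a}\frac{(q_a-p_a)^2}{p_a}+\sum_{q_a>3p_a}(q_a+p_a)\ge H^2(q,p).
$$
The variable $1+\tilde W/N$ is a $U$-statistic with kernel $\mathbb 1\{a=a'\}/\tilde p_a$. The kernel has second moment $\sum r_a^2\le9D$. Its first projection has variance at most $\sum q_a(r_a-1)^2$, and this is at most $4\mu/N$ by termwise comparison with the display. The variance formula for $U$-statistics gives
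$$
\mathrm{Var}\,\tilde W\le16\mu+18DN/(N-1)\le16\mu+36D.\qquad∎
$$

### 6.3. Linearization of the empirical beta copula

From here on, $C\in\mathcal T_2$ and the notation is that of Section 5.4. Primes denote evaluation at $w'=(u',v')$. Let $\Gamma(w,w')=\mathrm{Cov}\{Z(w),Z(w')\}$. Under independence, this equals
$$
\Gamma_0(w,w')=n(u\wedge u'-uu')(v\wedge v'-vv')=\sqrt{\lambda\lambda'}\,e^{-(|x-x'|+|y-y'|)/2}.
$$

**Lemma 12.** *If $|u'-u|\le a\min(u,1-u)$ and $|v'-v|\le b\min(v,1-v)$, then*
$$
|\Delta(w')-\Delta(w)|\le(a+b+ab)\,|\Delta(w)|.\tag{10}
$$
*Moreover, $|\Gamma-\Gamma_0|(w,w')\le5\min(s,s')$ for all $w,w'$.*

*Proof.* If Condition 1 holds without reflection, then $\mathbb P(V\le v\mid U\in I)$ does not increase as $I$ moves to the right. So $\Delta$ is concave in $u$, and likewise in $v$. It vanishes on the boundary and is therefore nonnegative. In the reflected case the same holds for $-\Delta$.

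Let $\phi$ be concave on $[0,1]$ with $\phi(0)=\phi(1)=0$. Its chords through $u$ have slopes between $-\phi(u)/(1-u)$ and $\phi(u)/u$. Applying this in each variable gives (10). Also, for $u_-\le u_+$,
$$
\max\{(1-u_+)\phi(u_-),\ u_-\phi(u_+)\}\le\min\{\phi(u_-),\phi(u_+)\}.\tag{11}
$$
Next, use the identity
$$
e_{u_-}e_{u_+}=u_-(1-u_+)+(1-u_+)e_{u_-}-u_-e_{u_+}
$$
in both coordinates. It shows that $\mathrm E(f_wf_{w'})-\Gamma_0/n$ is a sum of four multiples of values of $\Delta$. By (11), each is at most $\min(|\Delta|,|\Delta'|)$ in absolute value. So is the product $\Delta\Delta'$ of the means. ∎

**Lemma 13.** *For all $w\in(0,1)^2$, we have $\|Z(w)\|_2\lesssim\zeta$ and $\|Y(w)-Z(w)\|_2\lesssim\eta^{1/8}\zeta$, where $\|\cdot\|_p$ is the $L^p(\mathbb P)$ norm.*

*Proof.* By Lemma 12, $\mathrm EZ^2\le s^2+\lambda+5s$, which gives the first claim. If $ng\le1$, then $|Y|\le1$ and $\eta\ge1/2$, and the second claim follows as well.

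Reflecting a coordinate changes only the signs of $Y$, $Z$ and $\Delta$. So we may assume that $1/n\le u,v\le1/2$.

Take $\xi_1,\xi_2$ as in (4). Let $\hat u=U_{(\xi_1)}$ and $\hat v=V_{(\xi_2)}$ be the corresponding order statistics, with $U_{(0)}=V_{(0)}=0$. Expanding the product in $Z(\hat u,\hat v)$ gives
$$
n\hat C_n(\xi_1/n,\xi_2/n)=Z(\hat u,\hat v)+\xi_1\xi_2/n-n(\hat u-\xi_1/n)(\hat v-\xi_2/n).
$$
With $\bar Z=Z-n\Delta$ and $\hat w=(\hat u,\hat v)$, it follows that
$$
Y(w)-Z(w)=\mathrm E^*\big[\bar Z(\hat w)-\bar Z(w)+n\{\Delta(\hat w)-\Delta(w)\}-n(\hat u-\xi_1/n)(\hat v-\xi_2/n)\big].\tag{12}
$$
By Jensen's inequality, it suffices to bound the three terms in the bracket in $L^2$.

For fixed $p$, the standard bounds $\|U_{(k)}-k/n\|_p\lesssim\sqrt k/n$ and $\|\xi_1-nu\|_p\lesssim\sqrt{nu}$ show that $\hat u-\xi_1/n$ and $\hat u-u$ have $L^p$ norm $\lesssim\sqrt{u/n}$. The same holds for $\hat v$. Put
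$$
\delta=\eta^{1/2},\qquad\beta=\max(|\hat u-u|/u,\ |\hat v-v|/v).
$$
Then $\|\beta\|_p\lesssim\delta$. The third term in (12) has norm $\lesssim\sqrt{uv}\lesssim\delta\zeta$. By (10), the second has norm $\lesssim\delta s$.

For the first term, fix $z>0$ and consider the functions $f_{w'}-f_w$ with $|u'-u|\le zu$ and $|v'-v|\le zv$. Their subgraphs are defined by a bounded number of polynomial inequalities in $w'$, so they form a VC class with bounded index. An envelope $F\le2$ is obtained by adding the function
$$
(t_1,t_2)\mapsto\big[\mathbb 1\{|t_1-u|\le zu\}+zu\big]\big[\mathbb 1\{t_2\le(1+z)v\}+(1+z)v\big]
$$
to its counterpart with the coordinates exchanged, and truncating at $2$. By (10),
$$
\mathbb P\{|U-u|\le zu,\ V\le(1+z)v\}\le2z(1+z)\{uv+|\Delta(w)|\}.
$$
Hence $n\mathrm EF^2\lesssim z(1+z)^3\zeta^2$.

For a VC class, the $L^4$ norm of the supremum of the centered sums is at most a constant times $\|\{\sum_iF^2(U_i,V_i)\}^{1/2}\|_4$; see [25, Theorem 2.14.1]. Since $\zeta\ge1$, we get
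$$
\Big\|\sup_{w'}|\bar Z(w')-\bar Z(w)|\Big\|_4\lesssim(n\mathrm EF^2)^{1/2}+(n\mathrm EF^2)^{1/4}\lesssim z^{1/4}(1+z)^2\zeta .
$$
Apply this with $z=2^k\delta$ on the event $\{\beta\le\delta\}$ for $k=0$, and on the event $\{2^{k-1}\delta<\beta\le2^k\delta\}$ for $k\ge1$. The $k$-th event has probability $\lesssim2^{-12k}$. By Hölder's inequality,
$$
\|\bar Z(\hat w)-\bar Z(w)\|_2\lesssim\delta^{1/4}\zeta\sum_{k\ge0}2^{9k/4}\,2^{-3k}\lesssim\eta^{1/8}\zeta.\qquad∎
$$

### 6.4. The weighted quadratic form

**Lemma 14.** *We have $\mathrm E\,|\int Z^2dm-a_n-S|\lesssim\ell+S^{3/4}\ell^{1/4}$.*

*Proof.* With $\bar f_i(w)=f_w(U_i,V_i)-\Delta(w)$, write
$$
\int Z^2dm-S=2\int n\Delta\,\bar Z\,dm+\sum_{i\ne k}\int\bar f_i\bar f_k\,dm+\sum_i\int\bar f_i^{\,2}dm=:Q_1+Q_2+Q_3 .
$$
By (6) and Hölder's inequality, $\int s^c\,dm\lesssim S^{c/2}\ell^{1-c/2}$ for $0\le c\le2$. By Lemma 12, $|\Gamma|\le\Gamma_0+5\sqrt{ss'}$.

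The term $Q_1$ is centered. The exponential kernel in $\Gamma_0$ is integrable, so Young's convolution inequality gives
$$
\iint ss'\,\Gamma_0\,dm\,dm'\lesssim\int\frac{s^2\lambda^3}{(1+\lambda)^4}\,d\nu\le S .
$$
Therefore
$$
\mathrm{Var}\,Q_1\lesssim S+\Big(\int s^{3/2}dm\Big)^2\lesssim S+S^{3/2}\ell^{1/2}.
$$

The term $Q_2$ is a degenerate $U$-statistic, with variance at most $2\iint\Gamma^2\,dm\,dm'$. By Young's inequality again,
$$
\mathrm{Var}\,Q_2\lesssim\int\frac{\lambda^4}{(1+\lambda)^4}\,d\nu+\Big(\int s\,dm\Big)^2\lesssim\ell^2+S\ell .
$$

Finally, $\mathrm EQ_3=\int\Gamma(w,w)\,dm$, so
$$
|\mathrm EQ_3-a_n|\le5\int s\,dm\lesssim(S\ell)^{1/2}.
$$
Since $|\bar f_i|\le2$, we have $n\mathrm E\{\bar f_1^{\,2}(w)\bar f_1^{\,2}(w')\}\le4\{\Gamma(w,w)\Gamma(w',w')\}^{1/2}$. Thus
$$
(\mathrm{Var}\,Q_3)^{1/2}\le2\int(\lambda+5s)^{1/2}dm\lesssim\ell+S^{1/4}\ell^{3/4}.
$$
All the resulting bounds on first absolute moments are $\lesssim\ell+S^{3/4}\ell^{1/4}$. ∎

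**Lemma 15.** *We have $nh^2\lesssim S+\ell$.*

*Proof.* Let $J=\lceil\log_2n\rceil$, and let $\mathcal G$ be the grid with cuts $2^{-k}$ and $1-2^{-k}$, $1\le k\le J$, on both axes. By Lemma 9, $nh^2\lesssim nH_{\mathcal G}^2+1$. By reflection, it suffices to bound the contribution to $nH_{\mathcal G}^2$ of the cells in $(0,1/2]^2$. Put $I_k=(2^{-k-1},2^{-k}]$.

First consider a cell $B=I_k\times I_l$ with $k+l\le J$. For $w\in B$ we have $\lambda(w)\asymp n\Pi(B)\gtrsim1$ and $m(B)\asymp1/\lambda(w)$. By (10), applied to the four corners of $B$, we have $n|C(B)-\Pi(B)|\le16s(w)$ for every $w\in B$. Hence
$$
n\big\{\sqrt{C(B)}-\sqrt{\Pi(B)}\big\}^2\le\frac{n\{C(B)-\Pi(B)\}^2}{\Pi(B)}\lesssim\int_Bs^2\,dm .
$$
These cells contribute $\lesssim S$ in total.

The remaining cells contribute at most $n(C+\Pi)$ of their union. They are covered by the strip $\{u\le2^{-J}\}$, which has probability at most $1/n$ under both measures, and by the boxes
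$$
B_k=I_k\times(0,2^{k-J}],\qquad1\le k<J.
$$
We have $n\Pi(B_k)\le1$. By (10), applied to the two upper corners of $B_k$,
$$
nC(B_k)\lesssim1+s(w)\lesssim1+s^2(w)\qquad\text{for every }w\in I_k\times I_{J-k}.
$$
The cells $I_k\times I_{J-k}$ are disjoint and have $m$-measure $\asymp1$. Averaging over them and summing over $k$ gives $n\sum_k(C+\Pi)(B_k)\lesssim J+S$. ∎

**Lemma 16.** *If $C=\Pi$ and $0\le\gamma<2$, then $T_{n,\gamma}$ converges in distribution to $\int\mathbb B^2\sigma^{-2\gamma}$, where $\mathbb B$ is a centered Gaussian process with covariance function $\Gamma_0/n$.*

*Proof.* The function $\sigma^{2-2\gamma}$ is integrable, and $\eta\to0$ pointwise. By Lemma 13 and dominated convergence,
$$
\mathrm E\int\frac{(Y-Z)^2}{n(\sigma^2+1/n)^\gamma}\lesssim\int\eta^{1/4}(\sigma^2+1/n)^{1-\gamma}\to0 .
$$
Since $\mathrm EZ^2=n\sigma^2$, replacing the weight by $\sigma^{-2\gamma}$ changes $\int(Z^2/n)(\sigma^2+1/n)^{-\gamma}$ by $o(1)$ in $L^1$. Finally, $Z/\sqrt n$ is a normalized sum of independent, identically distributed, centered and square-integrable elements of $L^2(\sigma^{-2\gamma})$. The central limit theorem in Hilbert space applies. ∎

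## References

[1] J. Acharya, C. Daskalakis, G. Kamath, Optimal testing for properties of distributions, in: Advances in Neural Information Processing Systems 28, 2015.

[2] R. Ahlswede, D.E. Daykin, An inequality for the weights of two families of sets, their unions and intersections, Z. Wahrsch. Verw. Gebiete 43 (1978) 183–185.

[3] M. Albert, B. Laurent, A. Marrel, A. Meynaoui, Adaptive test of independence based on HSIC measures, Ann. Statist. 50 (2022) 858–879.

[4] E. Arias-Castro, R. Huang, N. Verzelen, Detection of sparse positive dependence, Electron. J. Stat. 14 (2020) 702–730.

[5] T. Batu, R. Kumar, R. Rubinfeld, Sublinear algorithms for testing monotone and unimodal distributions, in: Proc. 36th ACM Symposium on Theory of Computing, 2004.

[6] B. Berghaus, J. Segers, Weak convergence of the weighted empirical beta copula process, J. Multivariate Anal. 166 (2018) 266–281.

[7] T.B. Berrett, I. Kontoyiannis, R.J. Samworth, Optimal rates for independence testing via U-statistic permutation tests, Ann. Statist. 49 (2021) 2457–2490.

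[8] L. Birgé, On the risk of histograms for estimating decreasing densities, Ann. Statist. 15 (1987) 1013–1022.

[9] J.R. Blum, J. Kiefer, M. Rosenblatt, Distribution free tests of independence based on the sample distribution function, Ann. Math. Statist. 32 (1961) 485–498.

[10] I. Csiszár, I-divergence geometry of probability distributions and minimization problems, Ann. Probab. 3 (1975) 146–158.

[11] C. Daskalakis, G. Kamath, J. Wright, Which distribution distances are sublinearly testable?, in: Proc. 29th ACM–SIAM Symposium on Discrete Algorithms, 2018.

[12] P. Deheuvels, An asymptotic decomposition for multivariate distribution-free tests of independence, J. Multivariate Anal. 11 (1981) 102–113.

[13] T. de Wet, Cramér–von Mises tests for independence, J. Multivariate Anal. 10 (1980) 38–50.

[14] C. Genest, J.-F. Quessy, B. Rémillard, Asymptotic local efficiency of Cramér–von Mises tests for multivariate independence, Ann. Statist. 35 (2007) 166–191.

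[15] J. Hájek, Z. Šidák, Theory of Rank Tests, Academic Press, New York, 1967.

[16] W. Hoeffding, A non-parametric test of independence, Ann. Math. Statist. 19 (1948) 546–557.

[17] Yu.I. Ingster, I.A. Suslina, Nonparametric Goodness-of-Fit Testing Under Gaussian Models, Springer, New York, 2003.

[18] S. Karlin, Y. Rinott, Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions, J. Multivariate Anal. 10 (1980) 467–498.

[19] I. Kim, S. Balakrishnan, L. Wasserman, Minimax optimality of permutation tests, Ann. Statist. 50 (2022) 225–251.

[20] E.L. Lehmann, Some concepts of dependence, Ann. Math. Statist. 37 (1966) 1137–1153.

[21] I. Medovikov, Non-parametric weighted tests for independence based on empirical copula process, arXiv:1310.0847.

[22] A. Müller, M. Scarsini, Archimedean copulae and positive dependence, J. Multivariate Anal. 93 (2005) 434–445.

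[23] J. Segers, M. Sibuya, H. Tsukahara, The empirical beta copula, J. Multivariate Anal. 155 (2017) 35–51.

[24] A.T. Suresh, Robust hypothesis testing and distribution estimation in Hellinger distance, in: Proc. 24th International Conference on Artificial Intelligence and Statistics, 2021.

[25] A.W. van der Vaart, J.A. Wellner, Weak Convergence and Empirical Processes, Springer, New York, 1996.

[26] Y. Wei, M.J. Wainwright, A. Guntuboyina, The geometry of hypothesis testing over convex cones: generalized likelihood ratio tests and minimax radii, Ann. Statist. 47 (2019) 994–1024.

[27] D. Zelterman, Goodness-of-fit tests for large sparse multinomial distributions, J. Amer. Statist. Assoc. 82 (1987) 624–629.

[28] S.D. Zhao, T.T. Cai, H. Li, Optimal detection of weak positive latent dependence between two sequences of multiple tests, J. Multivariate Anal. 160 (2017) 169–184.
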